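\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\<{\langle}
\def\>{\rangle}
\def\F{\mathrm{F}}
\def\ev{\mathrm{ev}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{First-Order Rigid Embeddings of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated group $G$ is a retract of a finitely generated group $G^*$ that is {\em first-order rigid}, i.e.~no other finitely generated group has the same first-order theory. If $G$ is finitely presented (respectively, of type $\F_n$), then $G^*$ can be chosen to share this property and to be {\em quasi-finitely axiomatizable} (QFA): one sentence distinguishes it from all other finitely generated groups. A finitely generated group embeds in a QFA group if and only if its word problem is hyperarithmetical, and there is a QFA group of type $\F_\infty$ that contains every finitely presented group. The group $G^*$ is an ascending HNN extension in which the evaluation of words is definable.
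\end{abstract}

\maketitle

\section*{Introduction}

In 2003, Andr\'e Nies \cite{nies03} introduced the {\em quasi-finitely axiomatizable} (QFA) groups. These are the infinite, finitely generated groups that are determined up to isomorphism, among finitely generated groups, by one first-order sentence. A finitely generated group that is determined in this way by its entire theory is called {\em first-order rigid} \cite{ALM}. Morozov and Nies \cite{MN} proved that a QFA group has hyperarithmetical word problem, and that the degrees of these word problems are cofinal among the hyperarithmetical degrees. Their work leaves open whether there is any further restriction on the subgroups of a QFA group. (We have not seen this question raised in print.) The same question arises for first-order rigid groups, and for finitely presented QFA groups.

The known examples draw their rigidity from a specific algebraic or dynamical structure. They include various soluble groups \cite{nies03, OS, khelif, KMO}, higher-rank lattices \cite{ALM, KMS}, Thompson's groups $F$ and $T$ \cite{lasserre}, and locally approximating groups of homeomorphisms of manifolds \cite{KN}. At the other extreme, a torsion-free, non-elementary hyperbolic group is never first-order rigid, because it has the same theory as its free product with $\Z$ \cite{sela}. We shall determine the finitely generated subgroups in each of the three cases. In fact the given group can be made a retract, and its finiteness properties can be kept.

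\begin{thmA}\label{thm}
Every finitely generated group $G$ is a retract of a finitely generated group $G^*$ such that
\begin{enumerate}
\item $G^*$ is first-order rigid and is a prime model of its theory;
\item if the word problem of $G$ is hyperarithmetical, then $G^*$ is QFA;
\item if $G$ is finitely presented (respectively, of type $\F_n$ with $2\le n\le\infty$), then so is $G^*$.
\end{enumerate}
\end{thmA}

\begin{corA}\label{cor}
\begin{enumerate}
\item Every countable group embeds in a first-order rigid group.
\item A finitely generated group embeds in a QFA group if and only if its word problem is hyperarithmetical.
\item There is a QFA group of type $\F_\infty$ whose finitely generated subgroups are, up to isomorphism, exactly the finitely generated, recursively presented groups.
\end{enumerate}
\end{corA}

The group in the last item has unsolvable word problem. We know of no earlier finitely presented, first-order rigid group with this property.

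The aim of the construction is to make the statement ``the word with number $n$ represents the element $x$'' expressible in $G^*$. We start from a group $B$ that contains a copy of every group we shall need, and we attach letters to it so that each finitely generated subgroup of $B$ becomes a centralizer. The resulting group $V$ embeds back into $B$, alongside a copy of $\Z^2\rtimes\Lambda$ with $\Lambda<{\rm SL}_2(\Z)$ free, and $G^*$ is the corresponding ascending HNN extension of $V$. We show that $V$ is definable in $G^*$, and hence so is every finitely generated subgroup of $B$. A few of these subgroups give a copy of the ring $\Z$. Another is the graph of a homomorphism from a free group of matrices onto the image of $V$, and this converts matrix multiplication into the evaluation of words. When the word problem of $G$ is not arithmetical, one more step is needed: we record it in an isomorphism invariant that the theory of $G^*$ can read.

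Several of the ingredients have a history. Stable letters are used to turn subgroups into centralizers in Higman's embedding theorem \cite{higman} and in the theory of algebraically closed groups \cite{mac}. Ascending HNN extensions of universal groups were used by Baumslag, Dyer and Miller \cite{BDM} to control homology, and by Bartholdi and Mikhailov \cite{BM}, who also work relative to an oracle, to improve finiteness properties. The interpretation of arithmetic goes back to Mal'cev \cite{malcev}. The passage from definable arithmetic to quasi-finite axiomatizability is due to Kh\'elif \cite{khelif, nies07}; we prove the relative form that we need.

\section{Preliminaries}

Throughout, {\em definable} means definable by a first-order formula in the language of groups, with parameters allowed unless we say otherwise. A map is definable if its graph is. We write $[x,y]=xyx^{-1}y^{-1}$, and $C_H(S)$ is the centralizer of $S$ in $H$. A group is {\em prime} if it embeds elementarily in every model of its theory. A finitely generated group is prime if the orbit of some generating tuple under the automorphism group is definable without parameters \cite{OS}.

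A group is of type $\F_n$ if it has a classifying space with finitely many cells in each dimension up to $n$; thus type $\F_2$ means finitely presented. This property is preserved by direct products, and by amalgamated free products and HNN extensions in which the vertex and edge groups have it. For Britton's lemma and normal forms, see \cite{LS}.

Given $m\ge 1$, list the letters $x_1^{\pm1},\dots,x_m^{\pm1}$ as $\xi_1,\dots,\xi_{2m}$. We number the words in these letters bijectively by declaring $w_0$ to be empty and
\begin{equation}\label{e:words}
w_{2mn+i}=w_n\xi_i \qquad (n\ge0,\ 1\le i\le 2m).
\end{equation}
The {\em word problem} of an $m$-tuple $\bar h$ in a group is $W(\bar h)=\{n\in\N \mid w_n(\bar h)=1\}$. If two generating tuples have the same word problem, then there is an isomorphism carrying one to the other.

Let $\mathcal L$ be the language of ordered rings with one extra unary predicate. A set $X\subseteq\N$ is an {\em arithmetical singleton} if there is an $\mathcal L$-sentence that holds in $(\Z,X)$ and fails in $(\Z,Y)$ for every other $Y\subseteq \N$. The one fact that we need about hyperarithmetical sets is that each of them is computable from an arithmetical singleton \cite[II.4]{sacks}.

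\subsection*{Universal Groups}

Let $X\subseteq\N$. We say that a group is {\em $X$-presented} if it has a presentation, on generators indexed by $\N$ or by a finite set, whose relators can be enumerated by a Turing machine with oracle $X$. The word problem of any finite tuple in such a group can be enumerated with oracle $X$. A group is {\em $X$-universal} if it is finitely generated, is $X$-presented, and contains a copy of every $X$-presented group.

\begin{lemma}\label{l:univ}
\begin{enumerate}
\item For every $X$, there is an $X$-universal group that is generated by involutions.
\item There is a $\emptyset$-universal group of type $\F_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By listing the oracle machines, we see that a free product of all the $X$-presented groups is $X$-presented. The Higman--Neumann--Neumann construction \cite[IV.3.1]{LS} embeds it in a 2-generator group $U_0=\<y_1,y_2\>$, rewriting the relators by a computable substitution. So $U_0$ is $X$-universal. As in \cite[\S1]{BS}, the group $U_0\ast\<y\>$ is generated by elements of infinite order, namely $y$, $yy_1$ and $yy_2$. For each of these in turn, amalgamate an infinite dihedral group $\<\alpha,\beta\mid \alpha^2,\beta^2\>$, identifying the given element with $\alpha\beta$. The result is $X$-universal and is generated by six involutions.

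For (2), Higman's theorem \cite{higman} says that every finitely generated, recursively presented group embeds in a finitely presented group. It is proved in \cite{OAI} that there is a group of type $\F_\infty$ containing every finitely presented group. Such a group contains the group $U_0$ constructed above for $X=\emptyset$.
\end{proof}

The recent preprint \cite{OAI} is needed only for our assertions about type $\F_\infty$. For finite presentability Higman's theorem is enough, and for finite $n$ one can use \cite[Theorem B]{BM}, which provides a group of type $\F_n$ containing every recursively presented group.

\subsection*{Groups with a Prescribed Centre}

Let $p_0<p_1<\cdots$ be the odd primes. The following groups are due to P.~Hall \cite{hall}.

\begin{lemma}\label{l:hall}
For every $X\subseteq\N$ there is a finitely generated, $X$-presented group $N_X$ whose elements of finite order form a central subgroup isomorphic to $\bigoplus_{n\in X}\Z/p_n$.
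\end{lemma}

\begin{proof}
Take the free nilpotent group of class $2$ on generators $y_i$ $(i\in\Z)$. Its commutator subgroup is central and is free abelian on the $[y_i,y_j]$ with $i<j$. Impose the relations $[y_i,y_j]=[y_{i+1},y_{j+1}]$, and form the semidirect product with $\Z$ acting by $y_i\mapsto y_{i+1}$. This gives a recursively presented, 2-generator group $E$. The elements $c_n=[y_0,y_{n+1}]$ $(n\ge0)$ are a basis of a central free abelian subgroup of $E$, and the quotient by this subgroup is the torsion-free group $\Z\wr\Z$. Put $N_X=E/\<c_n^{p_n} \mid n\in X\>$.
\end{proof}

\section{The main argument}\label{s:main}

Fix $X\subseteq\N$, an $X$-universal group $U$, and a finitely generated, $X$-presented group $G$. Let $\pi\colon U\times G\to G$ be the projection. If $H$ is $X$-presented and $\rho\colon H\to G$ is any homomorphism, then by pairing $\rho$ with an embedding $H\to U$ we obtain an embedding $\iota\colon H\to U\times G$ with $\pi\iota=\rho$. We say that $\iota$ is an embedding {\em over $G$}.

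Put $B=U\times G$, and identify $G$ with $1\times G$. Let $Y_0,Y_1,\dots$ be a computable list of the finite sets of words in a finite generating set of $B$, and consider the multiple HNN extension
$$
L=\<B,\ s_0,s_1,\dots \mid [s_e,y]=1 \ \ (e\in\N,\ y\in Y_e)\>.
$$
By Britton's lemma, an element of $B$ commutes with $s_e$ if and only if it lies in $\<Y_e\>$. The group $L$ is $X$-presented, and $\pi$ extends to $L$ by $s_e\mapsto 1$. Embed $L$ over $G$ in a second copy $B'$ of $U\times G$, so that $B<L<B'$, and define
$$
V=B'\ast_B\big(B\times\<a,b\>\big),
$$
where $\<a,b\>$ is free of rank $2$. Then $V$ is finitely generated and $X$-presented. We extend $\pi$ to $V$ by using the projection on $B'$ and sending $a$ and $b$ to $1$.

\begin{lemma}\label{l:cent}
Every finitely generated subgroup of $B$ is equal to $C_V(a,b,s_e)$ for some $e$. The centre of $V$ is trivial.
\end{lemma}

\begin{proof}
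The edge group $B$ is normal in $B\times\<a,b\>$ and does not contain $a$. So $a$ fixes exactly one vertex of the Bass--Serre tree of $V$, and its centralizer lies in the stabilizer $B\times\<a,b\>$ of that vertex. Hence $C_V(a,b)=B$ and $C_V(a,b,s_e)=\<Y_e\>$. Taking $Y_e$ to be empty, we see that the centre is trivial.
\end{proof}

Let $\Lambda<{\rm SL}_2(\Z)$ be the group generated by
$$
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\4&1\end{pmatrix}.
$$
It is free of rank $2$, being conjugate by ${\rm diag}(1,2)$ to Sanov's subgroup. Let $\Gamma=\Z^2\rtimes\Lambda$. The group $V\times\Gamma$ is $X$-presented and maps to $G$ by $(v,\gamma)\mapsto\pi(v)$. Choose an embedding $V\times\Gamma\to B$ over $G$, identify $\Gamma$ with its image, and let $\theta\colon V\to B<V$ be the restriction to $V$. Define
\begin{equation}\label{G*}
G^*=\<V,\ t \mid tvt^{-1}=\theta(v) \ \ (v\in V)\>.
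\end{equation}
We fix generators $\bar v=(v_1,\dots,v_r)$ for $V$, and generate $G^*$ by $\bar g=(\bar v,t)$.

\begin{lemma}\label{l:retract}
The group $G^*$ is $X$-presented and retracts onto $G$. If $U$ and $G$ are of type $\F_n$, then so is $G^*$.
\end{lemma}

\begin{proof}
Only finitely many generators and relators are added in passing from $V$ to $G^*$. Since $\pi\theta=\pi$, the map $\pi$ extends to $G^*$ by $t\mapsto1$, and it is the identity on $G<B$. If $U$ and $G$ are of type $\F_n$, then so are $B$, $B'$ and $B\times\<a,b\>$, hence $V$, and hence $G^*$.
\end{proof}

A centralizer in $V$ need not be a centralizer in $G^*$. The next lemma overcomes this difficulty.

\begin{lemma}\label{l:def}
The subgroup $V$, and every finitely generated subgroup of $B$, is definable in $G^*$.
\end{lemma}

\begin{proof}
For $k\in\Z$ put $V_k=t^{-k}Vt^k$. Then $V_{-1}=\theta(V)$ and $V_{k-1}<V_k$, and every element of $G^*$ has the form $vt^k$ with $v\in\bigcup_j V_j$. By Lemma \ref{l:cent} there is a set $S=\{a,b,s_e\}$ with $C_V(S)=\theta(V)$. Write $a_k$, $b_k$ and $S_k$ for the images of $a$, $b$ and $S$ under $x\mapsto t^{-k}xt^k$. Then
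\begin{equation}\label{e:level}
S_k\subset V_k \quad\text{and}\quad C_{V_k}(S_k)=V_{k-1}\qquad (k\in\Z).
\end{equation}
Since $a_k$ does not commute with $b_k$, we have $a_k\in V_k\smallsetminus V_{k-1}$. In particular the $a_k$ are distinct.

We claim that
\begin{equation}\label{e:V}
V=\bigcap_{k\ge1}C_{G^*}(S_k).
\end{equation}
The inclusion $\subseteq$ follows from \eqref{e:level}. Conversely, suppose that $y=vt^i$ centralizes $S_k$ for all $k\ge1$, where $v\in V_j$ and $j\ge0$. For $k>j$ the element $v$ centralizes $S_k$, so $t^i$ does too. Thus $a_{k+i}=a_k$, and $i=0$. Now $y\in V_j$, and applying \eqref{e:level} for $k=j,j-1,\dots,1$ gives $y\in V_0$.

It remains to quantify over the sets $S_k$ with $k\ge1$. Suppose that $g=vt^k$ commutes with $t$, where $v\in V_j$. Then $v$ commutes with $t$, so $v=t^{j+1}vt^{-j-1}$ lies in $V_{-1}$ and centralizes $S$. Therefore $g^{-1}Sg=S_k$. Moreover, $S_k$ centralizes $V$ if and only if $k\ge1$, because for $k\le0$ the non-commuting elements $a_k,b_k$ both lie in $V$. By \eqref{e:V}, an element $y$ lies in $V$ if and only if the following holds:
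\begin{quote}
for every $g$ that commutes with $t$, if $g^{-1}Sg$ centralizes $v_1,\dots,v_r$, then $g^{-1}Sg$ centralizes $y$.
\end{quote}
This is a first-order condition, so $V$ is definable. By Lemma \ref{l:cent}, each finitely generated subgroup of $B$ is the intersection of $V$ with the centralizer of three elements.
\end{proof}

We say that a generating tuple $\bar h$ of a group $H$ has {\em definable evaluation} if there is a definable subset of $H$, with definable operations making it a copy of the ring $\Z$, such that the map $\ev\colon n\mapsto w_n(\bar h)$ is definable on its non-negative elements. The order on $\Z$ is definable by the four squares theorem, and the graph of every computable function on $\Z^k$ or $\N^k$ is definable in the ring $\Z$. So these relations are then definable in $H$ as well.

\begin{theorem}\label{t:eval}
The generating tuple $\bar g$ of $G^*$ has definable evaluation.
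\end{theorem}

\begin{proof}
We first define the ring. Let $z,z'$ be the standard basis of $\Z^2<\Gamma$. By Lemma \ref{l:def}, the subgroups $\<z\>$, $\<z'\>$, $\<u\>$ and $\Lambda$ are definable. In $\Gamma$ we have
$$
[u^k,z'^{\,l}]=z^{kl}\qquad (k,l\in\Z).
$$
Setting $l=1$ and $k=1$ shows that the bijections $u^k\mapsto z^k$ and $z'^{\,l}\mapsto z^l$ are definable. Hence so is the operation $(z^k,z^l)\mapsto z^{kl}$. With this as multiplication and the group law as addition, $\<z\>$ is a copy of the ring $\Z$. From now on we identify $k$ with $z^k$.

The entries of a matrix $\lambda=(\lambda_{ij})\in\Lambda$ are definable functions of $\lambda$, because
$$
\lambda z\lambda^{-1}=z^{\lambda_{11}}z'^{\,\lambda_{21}},\qquad
\lambda z'\lambda^{-1}=z^{\lambda_{12}}z'^{\,\lambda_{22}}.
$$
Choose a basis $\bar q=(q_1,\dots,q_r)$ for a free subgroup of rank $r$ in $\Lambda$. If $w$ is a word in $r$ letters and their inverses, then the entries of $w(\bar q)$ are computable from the number of $w$, and they determine $w(\bar q)$ in $\Lambda$. So $w(\bar q)$ is a definable function of the number of $w$.

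Next we evaluate words in $V$. The subgroup
$$
\Delta=\<q_1\theta(v_1),\dots,q_r\theta(v_r)\><B
$$
is definable, by Lemma \ref{l:def}. Since $\Gamma$ and $\theta(V)$ generate their direct product, the elements of $\Delta$ are the products $w(\bar q)\,\theta(w(\bar v))$. If such a product lies in $\theta(V)$, then $w(\bar q)=1$, so $w$ is freely trivial. Thus $\Delta\cap\theta(V)=1$. It follows that $w(\bar v)$ is the unique element $v\in V$ for which
$$
w(\bar q)\cdot tvt^{-1}\in\Delta .
$$
Hence $w(\bar v)$ is a definable function of the number of $w$.

We turn to the powers of $t$. For $k\ge0$, a word in $\bar v$ representing $\theta^k(v_i)$ can be computed by iterated substitution, so $k\mapsto\theta^k(v_i)$ is definable. We claim that $t^k$ is the only element $g\in G^*$ that commutes with $t$ and satisfies $gv_ig^{-1}=\theta^k(v_i)$ for $i=1,\dots,r$. Indeed, for any such $g$ the element $t^{-k}g$ is central in $G^*$. It therefore lies in $V$, by \eqref{e:V}, and is trivial by Lemma \ref{l:cent}. So $k\mapsto t^k$ is definable.

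Finally, the rules $tv=\theta(v)t$ and $vt^{-1}=t^{-1}\theta(v)$ give an algorithm that rewrites any word in $\bar g$ in the form $t^{-i}w(\bar v)t^j$ with $i,j\ge0$. Each of the three factors is a definable function of the number of the original word, and so is their product.
\end{proof}

\section{Reading the word problem from the theory}\label{s:read}

The following proposition is a relative form of Kh\'elif's theorem that a finitely generated structure bi-interpretable with $\Z$ is QFA \cite{khelif, nies07}. It makes no assumption about the complexity of the word problem.

\begin{proposition}\label{p:standard}
Let $\bar g$ be a generating $m$-tuple with definable evaluation in a group $K$. There is a parameter-free formula $\psi(\bar x)$ with $K\models\psi(\bar g)$, and for each $\mathcal L$-sentence $\alpha$ there is a parameter-free formula $\alpha^*(\bar x)$, with the following property. If $H$ is a finitely generated group and $H\models\psi(\bar h)$, then $\bar h$ generates $H$ and
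$$
H\models\alpha^*(\bar h)\iff(\Z,W(\bar h))\models\alpha .
$$
\end{proposition}

\begin{proof}
Let $\ell\colon K\to\N$ be word length with respect to $\bar g$. It is definable, since $\ell(y)$ is the least length of a word $w_n$ with $\ev(n)=y$, and it is onto, since $K$ is infinite. Every element of $K$ is a word in $\bar g$, so we may assume that $\bar g$ is the tuple of parameters in the formulas defining the ring, its order, $\ev$ and $\ell$. Replace $\bar g$ in these formulas by variables $\bar x$, and let $\psi(\bar x)$ say the following.
\begin{enumerate}
\item[(a)] The formulas define a discretely ordered commutative ring $R$ with $1$, a map $\ev$ from $R_{\ge0}$ onto the group, and a map $\ell$ from the group onto $R_{\ge0}$.
\item[(b)] $\ev(0)=1$, and $\ev(2mn+i)=\ev(n)\,\xi_i$ for all $n\in R_{\ge0}$ and $i=1,\dots,2m$.
\item[(c)] $\ell(y^{-1})=\ell(y)$ and $\ell(yy')\le\ell(y)+\ell(y')$ for all $y,y'$.
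\end{enumerate}
Then $K\models\psi(\bar g)$. We obtain $\alpha^*$ from $\alpha$ by restricting the quantifiers to $R$, using the defined operations and order, and interpreting the extra predicate as $\{n\ge0\mid\ev(n)=1\}$.

Suppose that $H=\<y_1,\dots,y_d\>$ and $H\models\psi(\bar h)$. Let $R$ be the ring defined by $\bar h$, and put $c=1+\ell(y_1)+\dots+\ell(y_d)\in R$. By (c) and the surjectivity of $\ell$, each element of $R_{\ge0}$ is at most $kc$ for some ordinary integer $k$. Applying this to $c^2$, we get $c\le k$ for some such $k$. So every element of $R_{\ge0}$ is bounded by an ordinary integer. As $R$ is discretely ordered, $R=\Z$.

Now (b) and \eqref{e:words} show, by induction on $n$, that $\ev(n)=w_n(\bar h)$ for all $n\in\N$. Since $\ev$ is onto, $\bar h$ generates $H$. The extra predicate is interpreted as $W(\bar h)$, which gives the last assertion.
\end{proof}

When $W(\bar g)$ is arithmetical, this proposition is all that we need. In general it is not enough. The theory of $K$ contains each finite piece of information about $W(\bar g)$, but in an elementarily equivalent group different pieces might be realized by different generating tuples. (There are families of $2^{\aleph_0}$ finitely generated groups with a common theory \cite{osin}.) We therefore use an invariant that does not depend on a choice of generators.

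For a group $H$, let $J(H)$ be the subgroup generated by the involutions of $H$. It is normal. Define
$$
I(H)=\{n\in\N\mid \text{the centre of $H/J(H)$ has an element of order $p_n$}\}.
$$

\begin{lemma}\label{l:arith}
For each $m$ there is an $\mathcal L$-formula that defines $I(H)$ in $(\Z,W(\bar h))$ whenever $\bar h$ is a generating $m$-tuple of a group $H$.
\end{lemma}

\begin{proof}
A word $w$ represents an element of $J(H)$ if and only if there is a finite list of words $w^{(1)},\dots,w^{(k)}$ such that $w^{-1}w^{(1)}\cdots w^{(k)}$ and the squares of all the $w^{(j)}$ represent $1$. And $n\in I(H)$ if and only if there is a word $w$ that does not represent an element of $J(H)$, while $w^{p_n}$ and $[w,x_1],\dots,[w,x_m]$ do. Coding finite lists by integers turns this into an $\mathcal L$-formula.
\end{proof}

\begin{lemma}\label{l:inv}
Let $G_0$ be a finitely generated, $X$-presented group, and let
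$$
G=(G_0\ast\Z\ast\Z)\times N_X.
$$
If the $X$-universal group $U$ used to construct $G^*$ is generated by involutions, then $I(G^*)=X$.
\end{lemma}

\begin{proof}
Consider the epimorphism $\rho\colon G^*\to G\times\Z$ given by $v\mapsto(\pi(v),0)$ for $v\in V$ and $t\mapsto(1,1)$. We claim that $\ker\rho<J(G^*)$. Modulo $J(G^*)$, the subgroup $U\times1$ of $B$ is trivial. Since $\theta(v)\in B$ has second coordinate $\pi(v)$, we have
$$
tvt^{-1}\equiv\pi(v)\pmod{J(G^*)}\qquad(v\in V).
$$
Taking $v\in G$ shows that $t$ centralizes $G$ modulo $J(G^*)$, and it follows that $v\equiv\pi(v)$ for all $v\in V$. So $(g,k)\mapsto gt^kJ(G^*)$ is a homomorphism on $G\times\Z$, and its composition with $\rho$ is the quotient map. This proves the claim.

Each involution of $G^*$ is sent by $\rho$ into $J(G)\times0$, and each involution of $G$ is an involution of $G^*$. Thus $\rho(J(G^*))=J(G)\times0$. The group $N_X$ has no involutions, and every involution of $G_0\ast\Z\ast\Z$ is conjugate into $G_0$. Therefore
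$$
G^*/J(G^*)\ \cong\ \big((G_0/J(G_0))\ast\Z\ast\Z\big)\times N_X\times\Z .
$$
The first factor has trivial centre. By Lemma \ref{l:hall}, the elements of finite order in the centre of this product form a copy of $\bigoplus_{n\in X}\Z/p_n$.
\end{proof}

\section{The proof of Theorem \ref{thm}}

Suppose first that the given group $G$ is finitely presented. Carry out the construction of Section \ref{s:main} with $X=\emptyset$ and with $U$ of type $\F_\infty$. By Lemma \ref{l:retract}, $G^*$ retracts onto $G$, and it is of type $\F_n$ whenever $G$ is. This gives item (3). The set $W(\bar g)$ is recursively enumerable, so there is an $\mathcal L$-sentence $\alpha$ saying that the extra predicate is equal to $W(\bar g)$. By Theorem \ref{t:eval} we may apply Proposition \ref{p:standard} to $\bar g$. Let $\chi=\psi\wedge\alpha^*$. Then $G^*\models\chi(\bar g)$. If $H$ is finitely generated and $H\models\chi(\bar h)$, then $\bar h$ generates $H$ and $W(\bar h)=W(\bar g)$, so $\bar g\mapsto\bar h$ extends to an isomorphism $G^*\to H$. Thus the sentence $\exists\bar x\,\chi(\bar x)$ shows that $G^*$ is QFA. Taking $H=G^*$, we see that $\chi$ defines the orbit of $\bar g$ under ${\rm Aut}(G^*)$, so $G^*$ is prime.

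Now let $G_0$ be an arbitrary finitely generated group. Choose a set $X$ from which its word problem is computable, taking $X$ to be an arithmetical singleton if this word problem is hyperarithmetical. Construct $G^*$ from $G=(G_0\ast\Z\ast\Z)\times N_X$, using an $X$-universal group that is generated by involutions. Then $G^*$ retracts onto $G$, and hence onto $G_0$. The next proposition gives items (1) and (2), and so finishes the proof of Theorem \ref{thm}.

\begin{proposition}
This group $G^*$ is first-order rigid and prime. If $X$ is an arithmetical singleton, then $G^*$ is QFA.
\end{proposition}

\begin{proof}
Let $\psi$ be the formula that Proposition \ref{p:standard} provides for $\bar g$. As $G^*$ is $X$-presented, some oracle machine enumerates $W(\bar g)$ when it is given the oracle $X$. Write $\Phi(Y)$ for the set that this machine enumerates with oracle $Y$. A single $\mathcal L$-formula defines $\Phi(Y)$ in $(\Z,Y)$ for all $Y$. Combining it with Lemma \ref{l:arith}, we obtain $\mathcal L$-sentences $\alpha,\beta_0,\beta_1,\dots$ such that, for every group $H$ and every generating tuple $\bar h$ of the same length as $\bar g$,
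\begin{align*}
(\Z,W(\bar h))\models\alpha\ &\iff\ W(\bar h)=\Phi(I(H)),\\
(\Z,W(\bar h))\models\beta_n\ &\iff\ n\in I(H).
\end{align*}
Let $\chi=\psi\wedge\alpha^*$. By Lemma \ref{l:inv} we have $I(G^*)=X$, so $G^*\models\chi(\bar g)$. Proposition \ref{p:standard} now gives:
\begin{itemize}
\item[$(\dagger)$] if $H$ is finitely generated, $I(H)=X$ and $H\models\chi(\bar h)$, then $\bar h$ generates $H$ and $W(\bar h)=\Phi(X)=W(\bar g)$, so $\bar g\mapsto\bar h$ extends to an isomorphism.
\end{itemize}
In the case $H=G^*$ this says that $\chi$ defines the orbit of $\bar g$ under ${\rm Aut}(G^*)$. Hence $G^*$ is prime.

Let $H$ be a finitely generated group with the same theory as $G^*$. Then $H$ satisfies $\exists\bar x\,\chi(\bar x)$. In any finitely generated group that satisfies $\exists\bar x\,\psi(\bar x)$, the sentence $\exists\bar x\,(\psi(\bar x)\wedge\beta_n^*(\bar x))$ holds if and only if $n$ belongs to the invariant $I$ of that group. Therefore $I(H)=I(G^*)=X$, and $H\cong G^*$ by $(\dagger)$.

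If $X$ is an arithmetical singleton, then Lemma \ref{l:arith} provides an $\mathcal L$-sentence $\gamma$ that holds in $(\Z,W(\bar h))$, for a generating tuple $\bar h$ of $H$, exactly when $I(H)=X$. The sentence $\exists\bar x\,(\chi(\bar x)\wedge\gamma^*(\bar x))$ holds in $G^*$, and by $(\dagger)$ it holds in no other finitely generated group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (1) follows from Theorem \ref{thm}, because every countable group embeds in a finitely generated one. In item (2), sufficiency is Theorem \ref{thm}(2). Necessity holds because the word problem of a QFA group is hyperarithmetical \cite{MN}, and it computes the word problem of each finitely generated subgroup. For item (3), apply Theorem \ref{thm} to a $\emptyset$-universal group of type $\F_\infty$, and recall that finitely generated subgroups of finitely presented groups are recursively presented.
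\end{proof}

\begin{remarks}
(1) The finitely generated subgroups of $G^*$ are uniformly definable. Indeed $y\in\<y_1,\dots,y_k\>$ if and only if there are words representing $y_1,\dots,y_k$, and a word in these words, that evaluates to $y$; Theorem \ref{t:eval} makes this a first-order statement. This form of Mal'cev's problem on definable subgroups is studied for other groups in \cite{KMS}.

\smallskip

(2) If $G$ is finitely presented and torsion-free, then it is a retract of a finitely presented QFA group that is torsion-free. To see this, take $U$ to be a finitely presented, torsion-free group that contains every countable, recursively presented, torsion-free group \cite{chiodo}. The only groups that we embed in $U$ are $L$ and $V\times\Gamma$. These are torsion-free, and so is $G^*$.

\smallskip

(3) The construction does not preserve the existence of a finite classifying space. Since $V$ contains $\theta(V)\times\Gamma$, it contains free abelian groups of every finite rank. We do not know whether every group with a finite classifying space embeds in a QFA group with a finite classifying space.
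\end{remarks}

\end{document}
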